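\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\w}{\omega}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\WCH}{\mathsf{WCH}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Coll}{Coll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
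\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label={\upshape(\roman*)}}

\begin{document}

\title{A model with everything except for an $\omega_1$-sequence of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From an inaccessible cardinal we construct a model of $\ZF+\DC$ in which every well-orderable set of reals is countable, but which contains a Burstin basis, a Luzin set and a Sierpi\'nski set, the last two being Hamel bases of size continuum. The model satisfies a general principle which replaces recursions of length $\w_1$ governed by an $F_\sigma$ hypergraph. The inaccessible is necessary, and admitting $G_\delta$ hypergraphs as well would well-order the reals. We also show that a Mahlo cardinal is exactly what is needed to have Luzin and Sierpi\'nski sets, $\DC$ and Cantor's form of the continuum hypothesis without a well-ordering of the reals.
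\end{abstract}

\maketitle

\section{Introduction}

The classical constructions of Luzin and Sierpi\'nski sets run along an enumeration of $\RR$ in order type $\w_1$ (cf.\ \cite{sier}), and those of Hamel bases and Bernstein sets use a well-ordering of $\RR$. In this paper we ask whether these sets, taken together, allow one to well-order \emph{any} uncountable set of reals.

It is known that they do not yield a well-ordering of all of $\RR$. The Cohen--Halpern--L\'evy model contains a Luzin set, by D.~Pincus and K.~Prikry \cite{pp}, and a Hamel basis, by M.~Beriashvili, R.~Schindler, L.~Wu and L.~Yu \cite{bswy}. J.~Brendle, F.~Castiblanco, R.~Schindler, L.~Wu and L.~Yu \cite[Theorem 5.4]{bcswy} found a model of $\ZF+\DC$ with a Luzin set, a Sierpi\'nski set and a Burstin basis in which $\RR$ is not well-orderable. Related results appear in \cite{fat,hs,ks}. J.~Schilhan \cite{schil} went much further: in his models there are Luzin, Sierpi\'nski and Bernstein sets, and every projective hypergraph has a maximal independent set.

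None of these theorems excludes an $\w_1$-sequence of distinct reals. The Luzin and Sierpi\'nski sets of \cite{bcswy} come from $L$, so they are themselves well-orderable. Schilhan's conclusion implies that such a sequence exists, since it selects a code for each countable ordinal. On the other hand, P.~Larson and J.~Zapletal \cite{lz} add Hamel bases, transcendence bases, ultrafilters and many other objects to the Solovay model without adding an $\w_1$-sequence of reals. Their balanced extensions contain no new well-ordered sequences of elements of the Solovay model \cite[\S9.1]{lz}. So in them $\RR$ is not a union of $\aleph_1$ countable sets, and by Lemma \ref{roth} below they cannot contain both a Luzin set and a Sierpi\'nski set of size continuum.

We improve the main theorem of \cite{bcswy} by constructing a model $W$ of $\ZF+\DC$ in which \emph{every well-orderable set of reals is countable} and which still contains a Luzin set, a Sierpi\'nski set and a Burstin basis (Theorem \ref{main}). The Luzin and Sierpi\'nski sets are Hamel bases of size continuum. Moreover, in $W$ every $F_\sigma$ hypergraph has a maximal independent set, and every uncountable set of reals maps onto $\RR$. All of these objects come from one principle, $\Rec(F_\sigma)$. Unlike \cite{bcswy}, we use an inaccessible cardinal, and this cannot be avoided (Corollary \ref{equi}).

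The last section shows that the result is sharp in two further ways. The reals become well-orderable if the principle is extended to $G_\delta$ hypergraphs, and also if ``maps onto $\RR$'' is strengthened to ``is in bijection with $\RR$'' (Theorem \ref{sharp}). If one keeps only the Luzin, Sierpi\'nski and Bernstein sets, the second strengthening is possible, and it has exactly the strength of a Mahlo cardinal (Theorem \ref{mahlo}).

Two ideas in the construction of $W$ are borrowed. Obtaining $\DC$ by repeatedly adding a symmetric family of enumerations of what has been built so far is due to Pincus \cite{pincus}; see also \cite{holy}. Amalgamating conditions from mutually generic extensions is the method of \cite[Lemma 5.1]{bcswy} and of \cite{lz}. To combine the two, one has to amalgamate over the choiceless models which appear during the iteration. Section \ref{amalg} provides a criterion for this which survives limit stages.

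\section{Basic definitions and results}

\subsection{Pathological sets and recursions of length $\w_1$}

In this section we work in $\ZF+\DC$. We write $\NN={}^\w\w$ and also call its elements reals. Finite sets count as countable. By $\CH$ we mean that there is a bijection between $\RR$ and $\w_1$. By $\WCH$ we mean that every uncountable set of reals is in bijection with $\RR$.

\begin{definition}
An uncountable set $A\subseteq\RR$ is
\begin{enumerate}
\item a \emph{Luzin set} if it meets every meager set in a countable set;
\item a \emph{Sierpi\'nski set} if it meets every null set in a countable set;
\item a \emph{Bernstein set} if both $A$ and $\RR\setminus A$ meet every perfect set;
\item a \emph{Burstin basis} if it is a Hamel basis, i.e., a basis of $\RR$ over $\QQ$, and meets every perfect set.
\end{enumerate}
\end{definition}

Every Burstin basis is a Bernstein set, see \cite[\S2.1]{bcswy}.

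A \emph{hypergraph} on a nonempty Polish space $X$ is a sequence $H=\langle H_n:n\geq1\rangle$ with $H_n\subseteq X^n$. It belongs to a pointclass if every $H_n$ does. A set $a\subseteq X$ is \emph{$H$-independent} if $a^n\cap H_n=\varnothing$ for all $n$. The next definition isolates the data of a typical construction from $\CH$. A different formalization, made for another purpose, is in \cite{vid}.

\begin{definition}
A \emph{scheme} on $X$ is a triple $(H,C,D)$, where $H$ is a hypergraph on $X$, and $C\subseteq\NN\times X$ and $D\subseteq\NN\times X^{<\w}$ are analytic. We call the sections $C_r$ \emph{constraints} and the sections $D_r$ \emph{requirements}. A set $a\subseteq X$ \emph{fulfills} $D_r$ if $a^{<\w}\cap D_r\neq\varnothing$.
\begin{enumerate}
\item The scheme is \emph{extendable} if for every countable $H$-independent $a$, every countable $Z\subseteq\NN$ and every $r\in\NN$ there is a finite $u\subseteq\bigcap_{z\in Z}C_z$ such that $a\cup u$ is $H$-independent and fulfills $D_r$.
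\item A \emph{solution} is an $H$-independent set $A$ such that for every $r\in\NN$, $A$ fulfills $D_r$ and $A\setminus C_r$ is countable.
\end{enumerate}
For a pointclass $\Gamma$, the principle $\Rec(\Gamma)$ says that every extendable scheme whose hypergraph is in $\Gamma$ has a solution.
\end{definition}

Under $\CH$ every extendable scheme has a solution: enumerate $\NN$ as $\langle r_\alpha:\alpha<\w_1\rangle$, and at step $\alpha$ apply extendability with $r=r_\alpha$ and $Z=\{r_\beta:\beta<\alpha\}$.

\subsection{Consequences of $\Rec(F_\sigma)$}

Since every nonempty Polish space is a continuous image of $\NN$, constraints and requirements may be indexed by any such space. When we mention no constraints, we mean $C_r=X$.

\begin{proposition}\label{cons}
Assume $\Rec(F_\sigma)$.
\begin{enumerate}
\item Every $F_\sigma$ hypergraph has a maximal independent set. In particular, every $F_\sigma$ equivalence relation has a transversal, and there are a Vitali set and a transcendence basis of $\RR$.
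\item There is a Burstin basis.
\item There are a Luzin set and a Sierpi\'nski set, each of which is a Hamel basis and is in bijection with $\RR$.
\item There are a selective ultrafilter on $\w$ and a Mazurkiewicz set, i.e., a subset of $\RR^2$ with exactly two points on each line.
\item Every uncountable set of reals can be mapped onto $\RR$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each hypergraph below is $F_\sigma$, and the constraints and requirements are Borel.

(i) For $x\in X$ let $D_x$ consist of the tuples $w$ such that $x\in\ran w$ or $\ran w\cup\{x\}$ is not independent. One of $u=\{x\}$ and $u=\varnothing$ witnesses extendability. Every solution is maximal.

(ii) Let $H_n$ be the set of linearly dependent $n$-tuples of distinct elements of $\RR$. Require that each real lie in the span and that each compact perfect set be met. This is extendable because the span of a countable set is countable.

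(iii) Let $I$ be the meager or the null ideal. Fix a Borel set $J\subseteq\NN\times\RR$ whose sections form a base of $I$. Call $a\subseteq\RR\times\RR$ independent if it is an injective function with linearly independent range. Let $C_r=\{(x,y):y\notin J_r\}$. Require that each real lie in the domain, and that each real lie in the span of the range.

To check extendability, let $a$ and $Z$ be given. Let $V$ be the span of $\ran a$, and put $G=\RR\setminus\bigcup_{z\in Z}J_z$. A new argument can be given any value in $G\setminus V$. If $y\notin V$, pick $y_0\in G\cap(y-G)$ outside the span of $V\cup\{y\}$. Then $y_0$ and $y-y_0$ lie in $G$ and are linearly independent over $V$, so we can assign them to two new arguments. A solution is a bijection from $\RR$ onto a Hamel basis which meets each $J_r$ in a countable set.

(iv) For the ultrafilter, let $H_n$ consist of the $n$-tuples of subsets of $\w$ with finite intersection. For each coloring $[\w]^2\to2$, require a homogeneous member. Extendability follows by applying Ramsey's theorem inside a pseudo-intersection, and a solution generates a selective ultrafilter. For the Mazurkiewicz set, forbid three distinct collinear points and require two points on each line. If a line has fewer than two points of a countable independent set $a$, then all but countably many of its points can be added to $a$. So this scheme is extendable too.

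(v) Call $a\subseteq\RR\times{}^\w\RR$ independent if it is a function, and require that each real lie in the domain. For $y\in{}^\w\RR$ let $C_y=\{(x,v):\exists n\ v(n)=y(n)\}$. Countably many constraints $C_{y_n}$ are met by putting $v(n)=y_n(n)$, so there is a solution $F:\RR\to{}^\w\RR$. Put $f_n(x)=F(x)(n)$. If no $f_n$ maps $A\subseteq\RR$ onto $\RR$, choose $y(n)\notin f_n[A]$ for all $n$. Then $F\rest A$ is disjoint from $C_y$, so $A$ is countable. (Such sequences of functions go back to \cite{sier}.)
\end{proof}

The following choiceless form of an argument of F.~Rothberger \cite{roth} indicates what a model of (iii) must look like.

\begin{lemma}\label{roth}
If there are a Luzin set and a Sierpi\'nski set which are both in bijection with $\RR$, then there is a countable-to-one function $\rho:\NN\to\w_1$.
\end{lemma}

\begin{proof}
Let $i$ and $j$ be bijections from $\NN$ onto the Luzin set and the Sierpi\'nski set, respectively. Let $N\subseteq\RR$ be null and comeager. For each $x$ the set
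\[S(x)=\{y: i(x)+j(y)\in N\text{ or }i(y)+j(x)\notin N\}\]
is countable, and for all $x,y$ we have $y\in S(x)$ or $x\in S(y)$. Let $\rho(x)$ be the least ordinal above all ordinals which have a code in $S(x)$. If $w$ codes $\alpha$ and $\rho(x)\leq\alpha$, then $w\notin S(x)$, so $x$ belongs to the countable set $S(w)$.
\end{proof}

\section{$F_\sigma$ hypergraphs in mutually generic extensions}\label{amalg}

Every Polish space is the image of a closed set $X'\subseteq\NN$ under a continuous bijection \cite[Theorem 7.9]{kech}. We can pull a scheme back along this bijection and add $\NN\setminus X'$ to $H_1$. So it suffices to prove $\Rec(F_\sigma)$ for schemes on $\NN$. Such a scheme is described by countably many trees. We fix a recursive coding in which every real $c$ describes a scheme $(H^c,C^c,D^c)$ on $\NN$ with $H^c$ in $F_\sigma$. The statement ``$c$ is extendable'' is $\Pi^1_2$, hence absolute by Shoenfield's theorem.

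We shall solve all schemes at once. Put $Y=\NN\times\NN$. Call $b\subseteq Y$ \emph{independent} if each section $b^c=\{x:(c,x)\in b\}$ is $H^c$-independent. This is independence with respect to a single $F_\sigma$ hypergraph on $Y$, which has a recursive code. For $R\subseteq\NN$ let
\[K(R)=\{(c,x)\in Y:\text{if $c\in R$ is extendable, then $x\in C^c_r$ for all $r\in R$}\}.\]
Membership in $K(R)$ is absolute between inner models containing $R$, and $K(R)$ shrinks as $R$ grows.

From now on a \emph{tree} is a code $T$ for a closed set $[T]\subseteq Y^k$, where $k\geq 1$ depends on $T$. We identify trees with reals. Given $b\subseteq Y$ and $R\subseteq\NN$, consider the statement
\begin{equation}\label{poss}
\text{there is $u\in[T]\cap K(R)^k$ such that $b\cup\ran u$ is independent.}
\end{equation}
It is upward absolute. If $b$ and $R$ are countable, then it is $\Sigma^1_1$ in $T$ and enumerations of $b$, of $R$ and of the extendable members of $R$.

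\begin{definition}
A tree $T$ is \emph{possible for $(b,R)$} if \eqref{poss} holds after generically collapsing $b$ and $R$ to be countable. An independent set $b$ is \emph{$R$-saturated for $S\subseteq\NN$} if $b^k\cap[T]\neq\varnothing$ for every tree $T\in S$ which is possible for $(b,R)$.
\end{definition}

By $\Sigma^1_1$ absoluteness, both notions are absolute between inner models of $\ZF$ containing the parameters. Suppose that $b\subseteq b'$ are independent and $R\subseteq R'$. Every tree which is possible for $(b',R')$ is possible for $(b,R)$. Therefore
\begin{equation}\label{mono}
\text{if $b$ is $R$-saturated for $S$, then $b'$ is $R'$-saturated for $S$.}
\end{equation}

\begin{lemma}\label{exist}
Let $z$ be a real. Let $R\subseteq\NN$ and $b\subseteq Y$ be countable sets of $L[z]$, with $b$ independent. Then there is $b^*\supseteq b$ in $L[z]$ which is $R$-saturated for $\NN\cap L[z]$ and satisfies $b^*\setminus b\subseteq K(R)$.
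\end{lemma}

\begin{proof}
Work in $L[z]$ and enumerate the trees as $\langle T_\xi:\xi<\w_1\rangle$. We build a continuous increasing chain of countable independent sets $b_\xi$, with $b_0=b$. If $T_\xi$ is possible for $(b_\xi,R)$, then by absoluteness \eqref{poss} has a witness $u$, and we let $b_{\xi+1}=b_\xi\cup\ran u$. Otherwise $b_{\xi+1}=b_\xi$. The union $b^*$ is as required, because if $T_\xi$ is possible for $(b^*,R)$, then it is possible for $(b_\xi,R)$.
\end{proof}

The next lemma is where the complexity of the hypergraph matters. Note that $M$ need not satisfy any form of choice.

\begin{lemma}\label{amal}
Let $M$ be an inner model of $\ZF$, let $b,R\in M$, and suppose that $b$ is $R$-saturated for $\NN\cap M$. Let $g_0\times g_1$ be generic over $M$ for a product of two posets in $M$. For $i<2$ let $b_i\in M[g_i]$ be independent, with $b\subseteq b_i$ and $b_i\setminus b\subseteq K(R)$. Then $b_0\cup b_1$ is independent.
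\end{lemma}

\begin{proof}
Suppose not. Then some tuple from $b_0\cup b_1$ lies in one of the countably many closed sets which make up the hypergraph. Let $u\in(b_0\setminus b_1)^k$ list its entries outside $b_1$. We have $k\geq1$ because $b_1$ is independent. Fixing the other entries, we obtain a section $[T_1]\subseteq Y^k$ of that closed set such that
\[T_1\in M[g_1],\qquad u\in[T_1],\qquad [T_1]\cap b_1^k=\varnothing.\]

Let $\dot u\in M$ be a name with $\dot u^{g_0}=u$. As $g_0$ is generic over $M[g_1]$, some $p\in g_0$ forces $\dot u\in[T_1]$ over $M[g_1]$. Let $T$ be the tree of all finite sequences which some $q\leq p$ forces to be an initial segment of $\dot u$. The forcing relation for these statements is the same in $M$ and $M[g_1]$. Hence $T\in M$, $T\subseteq T_1$ and $u\in[T]$.

The entries of $u$ lie in $b_0\setminus b\subseteq K(R)$, and $b\cup\ran u\subseteq b_0$ is independent. So $T$ is possible for $(b,R)$. By saturation $b^k$ meets $[T]\subseteq[T_1]$, which is impossible as $b\subseteq b_1$.
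\end{proof}

\section{Adding generically a tower of independent sets}

We force over $L$. Let $\kappa$ be inaccessible in $L$.

\begin{definition}
A \emph{tower of height $\alpha$} is a sequence $t=\langle(R_\gamma,B_\gamma):\gamma\leq\alpha\rangle$, increasing and continuous in both coordinates, such that $R_0=\varnothing$, $R_\gamma\subseteq\NN$, and $B_\gamma\subseteq R_\gamma\times R_\gamma$ is independent.
\end{definition}

We extend a tower $t$ of height $\alpha$ in two steps. Let $\langle\theta_j:j<\w\rangle$ list the ordinals $\aleph^L_{\w\cdot\alpha+n}$, $1\leq n<\w$, each infinitely often, according to a fixed recursive pattern. The first step is the finite support product
\[\EE(t)=\prod_{j<\w}\Coll(\w,R_\alpha\cup\theta_j).\]
It adds a sequence $e$ of surjections $e_j:\w\to R_\alpha\cup\theta_j$. For $s\subseteq\w$ we write $\EE_s$ for the part of the product indexed by $s$. For finite $s$ put $M_s=L(t)[e\rest s]$, and let
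\[R_{\alpha+1}=\bigcup\{\NN\cap M_s:s\in[\w]^{<\w}\}.\]
Here $M_\varnothing=L(t)$ is the least inner model of $\ZF$ containing $t$. If $s\neq\varnothing$, then $e\rest s$ enumerates both $R_\alpha$ and $\alpha+1$, so $t$ and $e\rest s$ are coded by a real $z\in M_s$, and $M_s=L[z]$.

The second step is the poset
\[\II(t,e)=\Big\{b\in\bigcup_sM_s: b\subseteq Y\text{ is independent},\ B_\alpha\subseteq b,\ b\setminus B_\alpha\subseteq K(R_\alpha)\Big\},\]
ordered by reverse inclusion. Its weakest condition is $B_\alpha$. If $h$ is generic for it, we let $B_{\alpha+1}=\bigcup h$. This gives a tower of height $\alpha+1$.

In $L$, let $\langle\PP_\alpha:\alpha\leq\kappa\rangle$ be the finite support iteration which performs these two steps at every stage, the towers being continued by unions at limits. Let $G$ be $\PP_\kappa$-generic over $L$, with initial parts $G_\alpha$. We write $t_\alpha$ for the resulting tower of height $\alpha$, and $e^\alpha$, $M_{\alpha,s}$, $\II_\alpha$, $h_\alpha$ for the objects at stage $\alpha$.

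\begin{lemma}\label{size}
The poset $\PP_\kappa$ has the $\kappa$-c.c. For all $\alpha<\kappa$ and finite $s$ there is a finite $s'\supseteq s$ such that $\NN\cap M_{\alpha,s}$ is countable in $M_{\alpha,s'}$.
\end{lemma}

\begin{proof}
All alephs and cardinal successors in this proof are those of $L$. We show by induction that $\PP_\alpha$ has a dense subset of size at most $\aleph_{\w\cdot\alpha}$ and forces $|R_\alpha|\leq|\aleph_{\w\cdot\alpha}|$. Limit stages are clear. At stage $\alpha$, let $s\neq\varnothing$ be finite and $\theta=\max_{j\in s}\theta_j$. Then $L[G_\alpha][e^\alpha\rest s]$ is an extension of $L$ by a poset of size at most $\theta$. So it has at most $\theta^{++}$ sets of reals, and $\theta^+$ is a cardinal in it. The first fact bounds the sizes of $R_{\alpha+1}$ and $\II_\alpha$ by $\aleph_{\w\cdot\alpha+\w}$, which completes the induction. Thus $\PP_\kappa$ is a finite support iteration of posets of size less than $\kappa$, and it has the $\kappa$-c.c.

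By the second fact, $\w_1^{M_{\alpha,s}}\leq\theta^+$. As $M_{\alpha,s}\models\CH$, we may take $s'=s\cup\{j\}$ for any $j$ with $\theta_j\geq\theta^+$. The case $s=\varnothing$ follows.
\end{proof}

\begin{lemma}\label{dense}
Let $\alpha<\kappa$.
\begin{enumerate}
\item For every finite $s_0$ there are a finite nonempty $s\supseteq s_0$ and $b\in h_\alpha\cap M_{\alpha,s}$ such that $b$ is $R_\alpha$-saturated for $\NN\cap M_{\alpha,s}$.
\item If $c,r\in R_\alpha$ and $c$ is extendable, then $B_{\alpha+1}^c$ fulfills $D^c_r$.
\item $B_\alpha$ is $R_\alpha$-saturated for $R_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (ii) are density arguments. Given $b\in\II_\alpha$, use Lemma \ref{size} to find a finite nonempty $s\supseteq s_0$ such that $b$ is countable in $M_{\alpha,s}$. For (i), apply Lemma \ref{exist} in $M_{\alpha,s}$. For (ii), apply the extendability of $c$ in $M_{\alpha,s}$ to $a=b^c$, $Z=R_\alpha$ and $r$. If $u$ is the resulting finite set, then $b\cup(\{c\}\times u)$ is a condition.

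For (iii), note that every tree in $R_\alpha$ lies in some $M_{\gamma,s_0}$ with $\gamma<\alpha$. Now apply (i) at stage $\gamma$, and then \eqref{mono}.
\end{proof}

\section{The main theorem}

We first show that a single stage is homogeneous below a saturated condition.

\begin{lemma}\label{hom}
Let $\alpha<\kappa$, let $s\subseteq\w$ be finite, possibly empty, and let $U=L[G_\alpha][e^\alpha\rest s]$. Suppose that $b\in\II_\alpha\cap M_{\alpha,s}$ is $R_\alpha$-saturated for $\NN\cap M_{\alpha,s}$. Then, over $U$, the condition $(\varnothing,\check b)$ of $\EE_{\w\setminus s}*\dot\II_\alpha$ decides every statement $\varphi(\dot t_{\alpha+1},\check a)$ with $a\in U$.
\end{lemma}

\begin{proof}
Write $M=M_{\alpha,s}$. Suppose that $(p_0,\dot b_0)$ and $(p_1,\dot b_1)$ extend $(\varnothing,\check b)$ and force $\varphi$ and $\neg\varphi$, respectively. Every member of $\II_\alpha$ lies in an extension of $M$ by finitely many coordinates. So, after strengthening $p_i$, we may assume that there is a finite $v_i\subseteq\w\setminus s$ such that $p_i\in\EE_{v_i}$ and $\dot b_i$ is an $\EE_{v_i}$-name in $M$.

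Choose a permutation $\pi$ of $\w$ with finite support such that $\pi$ fixes $s$ pointwise, $\theta_{\pi(j)}=\theta_j$ for all $j$, and $\pi[v_1]\cap v_0=\varnothing$. We can then extend $e^\alpha\rest s$ to a sequence $e$, generic over $U$, such that $e$ satisfies $p_0$ and $e'=\langle e_{\pi(j)}:j<\w\rangle$ satisfies $p_1$. The sequence $e'$ is also generic, and $U[e]=U[e']$. The two sequences give the same family of models $M_w$, hence the same $R_{\alpha+1}$ and the same $\II_\alpha$.

Let $b_0$ be the value of $\dot b_0$ under $e$, and let $b_1$ be the value of $\dot b_1$ under $e'$. These are conditions extending $b$, and they lie in the mutually generic extensions $M[e\rest v_0]$ and $M[e\rest\pi[v_1]]$. By Lemma \ref{amal}, $b_0\cup b_1\in\II_\alpha$. Let $h$ be generic over $U[e]$ with $b_0\cup b_1\in h$. Then $e*h$ and $e'*h$ produce the same model and the same tower. That model satisfies both $\varphi$ and $\neg\varphi$, a contradiction.
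\end{proof}

\begin{lemma}\label{key}
Let $0<\beta\leq\kappa$. Every set of ordinals in $L(t_\beta)$ belongs to $M_{\alpha,s}$ for some $\alpha<\beta$ and some finite $s$. In particular, $\NN\cap L(t_\beta)=R_\beta$.
\end{lemma}

\begin{proof}
We prove by induction on $\beta$ that $\PP_\beta$ forces this. Let $y\in L(t_\beta)$ be a set of ordinals. Every element of $L(t_\beta)$ is definable there from $t_\beta$, ordinals and members of $R_\beta$. So there is a finite tuple $a$ of ordinals and members of $R_\beta$ such that
\[y=\{\xi:\psi_\xi\},\qquad\text{where $\psi_\xi$ has the form ``$L(t_\beta)\models\varphi(\xi,t_\beta,a)$.''}\]
By Lemma \ref{dense}(i) there are $\alpha<\beta$, a finite $s\neq\varnothing$ and $b\in h_\alpha$ such that $a$ and $b$ belong to $M=M_{\alpha,s}$ and $b$ is $R_\alpha$-saturated for $\NN\cap M$. We show that $y\in M$.

Put $U=L[G_\alpha][e^\alpha\rest s]$. By the usual factorization of finite support iterations, $L[G_\beta]$ is a generic extension of $U$ by the finite support iteration $\TT$ which begins with $\EE_{\w\setminus s}*\dot\II_\alpha$ and then performs the stages $\gamma$ with $\alpha<\gamma<\beta$. Let $\hat b\in\TT$ have first coordinate $(\varnothing,\check b)$ and be trivial elsewhere. This condition is in the generic filter.

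\begin{claim}\label{c1}
Over $U$, the condition $\hat b$ decides each $\psi_\xi$.
\end{claim}

\begin{proof}
Let $q\leq\hat b$ force $\psi$, where $\psi$ is $\psi_\xi$ or its negation. Suppose that the last nontrivial coordinate of $q$ is $\gamma>\alpha$. Consider any generic extension $L[G'_\gamma]$ of $U$ by the stages below $\gamma$ whose filter contains $q\rest\gamma$. Over this model, $q(\gamma)$ forces
\begin{equation}\label{tail}
\text{``the trivial condition of the iteration from $t_{\gamma+1}$ up to height $\beta$ forces $\psi$.''}
\end{equation}
This is a statement about $t_{\gamma+1}$ with parameters in $U$. By the induction hypothesis, $\NN\cap M_{\gamma,\varnothing}=R_\gamma$. So by Lemma \ref{dense}(iii), Lemma \ref{hom} applies at stage $\gamma$ to the empty set of coordinates and the weakest condition $B_\gamma$. Thus the trivial condition of stage $\gamma$ decides \eqref{tail}, and it must force it. It follows that $q\rest\gamma$ forces $\psi$.

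After finitely many such steps, only the first coordinate of $q$ remains. One more application of Lemma \ref{hom}, now to $s$, $b$ and \eqref{tail} with $\gamma=\alpha$, shows that $\hat b$ forces $\psi$.
\end{proof}

Each iterand of $\TT$ is computed, in an absolute way, from $t_\alpha$, $e^\alpha\rest s$ and the preceding generic objects. So the definition of $\TT$ can also be carried out in the $\ZFC$ model $M$. Call the result $\TT^M$.

\begin{claim}\label{c2}
The condition $\hat b$ forces $\psi_\xi$ in $\TT$ over $U$ if and only if it does so in $\TT^M$ over $M$.
\end{claim}

\begin{proof}
We check by induction along the iteration that $\TT^M$ embeds densely into $\TT$, with the same generic objects. Count the two halves of a stage as separate steps. Suppose that the assertion holds up to some step, and let $g$ be generic over $U$ up to that step. Then $g$ is generic over $M$, and the next iterand is the same set in $M[g]$ and in $U[g]$. So every name in $U$ for an element of that iterand is, on a dense set, forced to equal a name in $M$. This gives the successor step. At limits both iterations take direct limits.

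Now $\psi_\xi$ is absolute between $M[g]$ and $U[g]$ whenever $g$ is $\TT$-generic over $U$. So a condition of $\TT^M$ which decides $\psi_\xi$ over $M$ decides it in the same way over $U$. The claim follows.
\end{proof}

By the two claims, $y$ is the set of all $\xi$ such that $\hat b$ forces $\psi_\xi$ over $M$. Hence $y\in M$.
\end{proof}

\begin{lemma}\label{dc}
In $L(t_\kappa)$ we have $\w_1=\kappa$, each $R_\alpha$ with $\alpha<\kappa$ is countable, and $\DC$ holds.
\end{lemma}

\begin{proof}
Both $\alpha$ and $R_\alpha$ are countable in $M_{\alpha,\{0\}}$. This model has the form $L[z]$ with $z\in R_{\alpha+1}$, so it is contained in $L(t_\kappa)$. Since $\kappa$ is regular in $L[G]$, the first two assertions follow.

In $L(t_\kappa)$, let $S$ be a relation on a set $X$ such that every element has an $S$-successor, and let $x_\varnothing\in X$. For some ordinal $\eta$ there is a surjection $f:\eta\times R_\kappa\to X$ in $L(t_\kappa)$. Define $x_\sigma$ for certain $\sigma\in R_\kappa^{<\w}$ by recursion: $x_{\sigma^\frown r}=f(\xi,r)$ for the least $\xi$ with $x_\sigma\mathrel{S}f(\xi,r)$, if there is such a $\xi$. The $\sigma$ for which $x_\sigma$ is defined form a tree $\mathcal T$ without terminal nodes. By the regularity of $\kappa$ in $L[G]$, there is $\alpha<\kappa$ such that $\mathcal T\cap R_\alpha^{<\w}$ has no terminal nodes either. An enumeration of $R_\alpha$ now gives a branch of $\mathcal T$ in $L(t_\kappa)$, and hence an infinite $S$-chain.
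\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be inaccessible in $L$, let $G$ be $\PP_\kappa$-generic over $L$, and let $W=L(t_\kappa)$. Then
\[W\models\ZF+\DC+\Rec(F_\sigma)+\text{``every well-orderable set of reals is countable.''}\]
In particular, $W$ contains a Burstin basis, a Vitali set, and Luzin and Sierpi\'nski sets which are Hamel bases of size continuum, and all other conclusions of Proposition \ref{cons} hold in $W$.
\end{theorem}

\begin{proof}
Lemma \ref{dc} gives $\DC$. A well-ordered sequence of reals is coded by a set of ordinals. If it belongs to $W$, then by Lemma \ref{key} its range is contained in some $R_{\alpha+1}$, which is countable in $W$.

Let $c\in W$ be extendable. We show that the $H^c$-independent set $A=B_\kappa^c$ is a solution. Given a real $r\in W$, Lemma \ref{key} provides $\alpha<\kappa$ with $c,r\in R_\alpha$. By Lemma \ref{dense}(ii), $A$ fulfills $D^c_r$. For every $\gamma\geq\alpha$ we have $B_{\gamma+1}\setminus B_\gamma\subseteq K(R_\gamma)\subseteq K(R_\alpha)$. Therefore $A\setminus C^c_r\subseteq R_\alpha$ is countable in $W$.
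\end{proof}

\begin{corollary}\label{equi}
The following theories are equiconsistent.
\begin{enumerate}
\item $\ZFC$ and there is an inaccessible cardinal.
\item $\ZF+\DC+\Rec(F_\sigma)$ and $\RR$ is not well-orderable.
\item $\ZF+\DC$, there are a Luzin set, a Sierpi\'nski set and a Burstin basis, and every well-orderable set of reals is countable.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} leads from (i) to (ii). The theory (ii) implies (iii) by Proposition \ref{cons}, since an uncountable well-orderable set of reals would map onto $\RR$. Under (iii), $\w_1$ is regular and $\w_1^{L[z]}<\w_1$ for every real $z$. So $\w_1$ is inaccessible in $L$, as observed by E.~Specker \cite{spe}.
\end{proof}

\section{Further remarks: $G_\delta$ hypergraphs and the weak continuum hypothesis}

\subsection{Two things that cannot be added}

Both obstructions pass through Sierpi\'nski's covering of the plane by countably many curves \cite{sier}, that is, through the statement
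\begin{equation}\tag{P}\label{P}
\text{there is $F:\NN\to{}^\w\NN$ such that for all $x,y$, $x\in\ran F(y)$ or $y\in\ran F(x)$.}
\end{equation}

\begin{lemma}[$\ZF$]\label{curves}
If \eqref{P} holds and every $F_\sigma$ equivalence relation on a Polish space has a transversal, then $\CH$ holds.
\end{lemma}

\begin{proof}
For $z:\w^{<\w}\to\NN$ and $\sigma\in\w^{<\w}$, call $\tau\mapsto z(\sigma^\frown\tau)$ a \emph{shift} of $z$. Let $z\mathrel{E}z'$ if each of $z,z'$ is a shift of the other. This is an $F_\sigma$ equivalence relation. Fix a transversal $A$ for it, and fix $F$ as in \eqref{P}. Throughout this proof, $\OD$ and $\HOD$ allow $F$ and $A$ as parameters.

Each of the models $\HOD$ and $\HOD_y$, for $y\in\NN$, satisfies $\ZFC$ and contains the restriction of $F$ to its reals. Each therefore satisfies $\CH$: if $X$ is a set of $\aleph_1$ reals, then every real lies in $\ran F(x)$ for some $x\in X$. So it suffices to show that all reals are in $\HOD$.

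Suppose not. Let $\delta$ be the least value of $\w_1^{\HOD_y}$ for reals $y\notin\HOD$, and let $T$ be the set of reals $y\notin\HOD$ at which it is attained. Let $x,y\in T$. If $x\notin\HOD_y$, then \eqref{P} gives $\NN\cap\HOD_y\subseteq\ran F(x)$. In that case $\HOD_y\subseteq\HOD_x$ and $\delta$ is countable in $\HOD_x$, which is false. So $\HOD_y$ is the same model $M$ for all $y\in T$.

For $y\in T$ let $f_y$ be the least $\OD_y$ bijection from $\delta$ onto $\NN\cap M$. The map $y\mapsto f_y$ is $\OD$ and belongs to $M$. For $\xi<\delta$ put
\[T_\xi=\{x\in T:x\in f_y[\xi]\text{ for all }y\in T\cap\ran F(x)\}.\]
Since $\delta=\w_1^M$, every $x\in T$ is in some $T_\xi$. Fix $\xi$ with $T_\xi\neq\varnothing$. If $x,y\in T_\xi$, then either $y\in\ran F(x)$, or else $x\in\ran F(y)$ and hence $y\in f_x[\xi]$. Thus the $\OD$ set $T_\xi$ is countable in $M$.

For $y\in T_\xi$ let $g_y$ be the least $\OD_y$ surjection from $\w$ onto $T_\xi$. Define $z^y$ by $z^y(\varnothing)=y$ and $z^y(\sigma^\frown n)=g_{z^y(\sigma)}(n)$. The shifts of $z^y$ are exactly the $z^x$ with $x\in T_\xi$. So $\{z^y:y\in T_\xi\}$ is an $E$-class, and it is $\OD$. Its unique element $z^y$ in $A$ is then $\OD$. So is $y=z^y(\varnothing)$, contradicting $y\in T$.
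\end{proof}

\begin{lemma}[$\ZF+\DC$]\label{jump}
Assume $\WCH$, and let $\rho:\NN\to\w_1$ be countable-to-one. Put $\NN_\alpha=\{x:\rho(x)\leq\alpha\}$. For every $h:\w_1\to\w_1$ there is $F:\NN\to{}^\w\NN$ with $\NN_{h(\rho(x))}\subseteq\ran F(x)$ for all $x$.
\end{lemma}

\begin{proof}
Identify ${}^\w\NN$ with $\NN$. For a club $C\subseteq\w_1$ write $C(\alpha)=\min(C\setminus(\alpha+1))$. We first show that for every club $C$ there are a club $C'\subseteq C$ and a function $f:\NN\to{}^\w\NN$ such that
\begin{equation}\label{lift}
\delta\in C'\text{ and }\delta\leq\rho(x)\quad\Longrightarrow\quad\NN_{C(\delta)}\subseteq\ran f(x).
\end{equation}
Among the sequences whose range includes $\NN_{C(\alpha)}$, let $X_\alpha$ be the set of those on which $\rho$ is least. Each $X_\alpha$ is countable and nonempty, and $X=\bigcup_\alpha X_\alpha$ is uncountable. By $\WCH$ there is a bijection $f:\NN\to X$. Let $C'\subseteq C$ be a club of $\delta$ such that $\rho[f^{-1}[X_\alpha]]\subseteq\delta$ for all $\alpha<\delta$. If $\delta\in C'$ and $\delta\leq\rho(x)$, then $f(x)\in X_\alpha$ for some $\alpha\geq\delta$. This proves \eqref{lift}.

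Let $C_0$ be a club of ordinals closed under $h$. By $\DC$ choose $f_n$ and $C_{n+1}\subseteq C_n$ satisfying \eqref{lift} for $C=C_n$, and put $D=\bigcap_nC_n$. Suppose that $\rho(x)\geq\min D$, and let $\delta$ be the largest element of $D$ with $\delta\leq\rho(x)$. Then $\sup_nC_n(\delta)$ lies in $D$ and exceeds $\delta$. So it exceeds $\rho(x)$, and hence also $h(\rho(x))$. Therefore $\NN_{h(\rho(x))}\subseteq\ran f_n(x)$ for some $n$. Let $F(x)$ merge the sequences $f_n(x)$ with one fixed sequence whose range includes $\NN_{\min D}$. The latter takes care of the case $\rho(x)<\min D$.
\end{proof}

\begin{theorem}\label{sharp}
Over $\ZF+\DC$, each of the following is equivalent to $\CH$.
\begin{enumerate}
\item $\Rec(F_\sigma)$ and $\Rec(G_\delta)$.
\item $\Rec(F_\sigma)$ and $\WCH$.
\item $\WCH$ holds, there are a Luzin set and a Sierpi\'nski set, and every $F_\sigma$ equivalence relation has a transversal.
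\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $\CH$ implies (i) and (ii), and (ii) implies (iii) by Proposition \ref{cons}. By Lemma \ref{curves} and Proposition \ref{cons}(i), it remains to derive \eqref{P} from (i) and from (iii). Under (iii), apply Lemma \ref{roth}, and then Lemma \ref{jump} with $h$ the identity.

Under (i), let $H_2$ be the $G_\delta$ set of pairs $((x,v),(x',v'))$ from $\NN\times{}^\w\NN$ such that
\[(x=x'\text{ and }v\neq v')\quad\text{or}\quad(x\notin\ran v'\text{ and }x'\notin\ran v),\]
and let the other $H_n$ be empty. Independent sets are functions. Require that each real lie in the domain. If $a$ is countable and independent and $x\notin\dom a$, we can add $(x,v)$, where $v$ enumerates $\dom a\cup\{x\}$. So the scheme is extendable, and a solution witnesses \eqref{P}.
\end{proof}

\subsection{Luzin and Sierpi\'nski sets under $\WCH$}

The transversals cannot be dropped from Theorem \ref{sharp}(iii), provided that a Mahlo cardinal is consistent.

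\begin{theorem}\label{mahlo}
The following theories are equiconsistent.
\begin{enumerate}
\item $\ZFC$ and there is a Mahlo cardinal.
\item $\ZF+\DC+\WCH$, there are a Luzin set and a Sierpi\'nski set, and $\RR$ is not well-orderable.
\end{enumerate}
One may add to \textup{(ii)} that there is a Bernstein set.
\end{theorem}

\begin{proof}
Assume (ii). By $\WCH$, every well-orderable set of reals is countable. Take $\rho$ from Lemma \ref{roth}, and let $C\in L$ be a club in $\w_1$. Choose $h$ so that whenever $\gamma$ has a code in $\NN_\alpha$, some element of $C$ above $\gamma$ has a code in $\NN_{h(\alpha)}$. Take $F$ from Lemma \ref{jump}, and let $\delta=\w_1^{\HOD_F}<\w_1$. Since $\HOD_F$ is closed under $F$, the set $C$ is unbounded in $\delta$. So $\delta\in C$, and $\delta$ is a regular cardinal of $L$. Hence $\w_1$ is Mahlo in $L$.

\medskip
Conversely, let $\kappa$ be Mahlo in $L$. We use a new finite support iteration $\langle\PP_\alpha:\alpha\leq\kappa\rangle$ over $L$, with generic $G$. Put $\NN_\alpha=\NN\cap L[G_\alpha]$. Stage $\alpha$ adds, by finite partial functions, a generic function
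\[f_\alpha:\mathcal P(\alpha)^L\times\NN_\alpha\times\w\to\NN_\alpha.\]
If $\lambda\leq\kappa$ is inaccessible in $L$, then $\PP_\lambda$ has the $\lambda$-c.c.\ and $\NN_\lambda=\bigcup_{\alpha<\lambda}\NN_\alpha$. Stage $\alpha$ adds new reals and makes $\NN_\alpha$ countable. So $\kappa=\w_1^{L[G]}$, and $\rho(x)=\min\{\alpha:x\in\NN_\alpha\}$ is countable-to-one.

For a club $C\subseteq\kappa$ in $L$ and a real $x$, put $\alpha_C(x)=\min(C\setminus(\rho(x)+1))$ and
\[F_C(x,n)=f_\alpha(C\cap\alpha,x,n),\quad\text{where }\alpha=\alpha_C(x).\]
Let $\mathcal F(C)$ be the set of functions $\NN\times\w\to\NN$ in $L[G]$ which differ from $F_C$ at only countably many arguments. Let $W'$ be the class of sets hereditarily definable in $L[G]$ from $\rho$, $\mathcal F$ and an $\w$-sequence of ordinals, reals and members of $\bigcup_C\mathcal F(C)$. As with Solovay's model, $W'$ is an inner model of $\ZF$ which is closed under $\w$-sequences in $L[G]$, so it satisfies $\DC$. It contains all reals, $\rho$ and every $F_C$.

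By the $\kappa$-c.c., a countable subset of $L$ is covered by a set in $L$ of size less than $\kappa$. So every element of $W'$ is definable in $L[G]$ from $\rho$, $\mathcal F$, ordinals, a real and $\langle F_C:C\in\mathcal C\rangle$, where $\mathcal C\in L$ is a family of fewer than $\kappa$ clubs. Call $\lambda<\kappa$ \emph{good for $\mathcal C$} if it is inaccessible in $L$ and is a limit point of every $C\in\mathcal C$. The good ordinals are stationary in $L$.

\begin{claim}\label{c3}
Let $\lambda$ be good for $\mathcal C$ and let $U=L[G_\lambda]$. Every subset of $\NN_\lambda$ which is definable in $L[G]$ from $\rho$, $\mathcal F$, $\langle F_C:C\in\mathcal C\rangle$ and parameters in $U$ belongs to $U$.
\end{claim}

\begin{proof}
For $\lambda\leq\gamma\leq\kappa$ let $\sigma_\gamma$ consist of $\rho\rest\NN_\gamma$ and the family of restrictions of $F_C$, for $C\in\mathcal C$, to the arguments $(x,n)$ with $\alpha_C(x)<\gamma$. For $\gamma=\kappa$ include $\mathcal F$ as well. We show by induction on $\gamma$ that, over $U$, the trivial condition of $\PP_\gamma/G_\lambda$ decides every statement $\varphi(\sigma_\gamma)$ with parameters in $U$. (By reflection it suffices to treat statements relativized to rank initial segments, so this is a legitimate induction.) The case $\gamma=\kappa$ gives the claim, and the case $\gamma=\lambda$ is trivial.

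Let $\gamma$ be a limit, and suppose that two conditions decide $\varphi$ in opposite ways. Both are supported below some $\beta$ with $\lambda\leq\beta<\gamma$. Over $L[G_\beta]$, the object $\sigma_\gamma$ is determined by $\sigma_\beta$ and the remaining generic. For $\mathcal F$ this is true because $\mathcal F$ ignores countable changes. So ``the trivial condition of the remaining iteration forces $\varphi$'' is a statement about $\sigma_\beta$. The two conditions decide it in opposite ways, contrary to the induction hypothesis.

For the step from $\gamma$ to $\gamma+1$, work in $L[G_\gamma]$. Call an argument $(c,x,n)$ of $f_\gamma$ \emph{relevant} if $c=C\cap\gamma$ and $\alpha_C(x)=\gamma$ for some $C\in\mathcal C$. In that case $x\notin U$, since $\alpha_C(x)<\lambda$ for $x\in U$. The factor of the forcing which adds the other values of $f_\gamma$ is weakly homogeneous. So if a condition forces $\varphi(\sigma_{\gamma+1})$, then so does its restriction to the relevant arguments. For each condition $p$ which forces $\varphi$ and has only relevant arguments, form the finite set of reals $x$ occurring as middle entries in $\dom p$. Let $\mathcal A_\varphi$ be the family of these sets. It is definable from $\sigma_\gamma$ and parameters in $U$.

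Suppose that the trivial condition of $\PP_{\gamma+1}/G_\lambda$ does not decide $\varphi$. By the induction hypothesis, $\mathcal A_\varphi$ and $\mathcal A_{\neg\varphi}$ are then both nonempty. Conditions with disjoint domains are compatible, so every member of $\mathcal A_{\neg\varphi}$ meets every member of $\mathcal A_\varphi$. Let $k$ be the least size of a set meeting every member of $\mathcal A_\varphi$, so that $1\leq k<\w$. There are only finitely many such sets of size $k$. Indeed, for each set $d$ of size less than $k$ fix a member of $\mathcal A_\varphi$ disjoint from $d$. Each of our sets is then reached from $\varnothing$ in $k$ steps, where each step adds to the current set $d$ a point of the member fixed for $d$. The union of these sets is a finite nonempty set of reals outside $U$. Its lexicographically least element is definable from $\sigma_\gamma$ and parameters in $U$. By the induction hypothesis it belongs to $U$, a contradiction.
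\end{proof}

The reals are not well-orderable in $W'$. Otherwise every real would be definable from ordinals and the parameters defining a well-order. By Claim \ref{c3}, all reals would then lie in a single $L[G_\lambda]$ with $\lambda<\kappa$.

Next we verify $\WCH$. Let $X\in W'$ be an uncountable subset of $\NN$, defined using $\mathcal C$ and a real $z$. There is a club of $\delta<\kappa$ such that for every $\gamma<\delta$, infinitely many $y\in X$ satisfy $\gamma\leq\rho(y)<\delta$. By the $\kappa$-c.c.\ it contains a club $D\in L$. Let $C$ be the closure of the set of those $\lambda\in D$ above $\rho(z)$ which are good for $\mathcal C$.

Given a real $x$, the ordinal $\alpha=\alpha_C(x)$ is not a limit point of $C$, so it is one of these $\lambda$. Hence $X'=\{y\in X:\alpha_C(y)=\alpha\}$ is infinite, and it belongs to $L[G_\alpha]$ by Claim \ref{c3}. By the genericity of $f_\alpha$ there are $n<\w$ and $y\in X'$ with
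\[F_C(x,n)=y\quad\text{and}\quad F_C(y,0)=x.\]
Send $x$ to the $y$ given by the least such $n$. This is an injection from $\NN$ into $X$ which belongs to $W'$. The Cantor--Bernstein theorem now gives $\WCH$.

Finally, work in $W'$ and transfer $\rho$ to $\RR$ by a bijection. Let $J$ be as in the proof of Proposition \ref{cons}(iii). Let $A_\alpha$ be the set of points of $\RR\setminus\bigcup_{r\in\NN_\alpha}J_r$ on which $\rho$ is least. These sets are countable and nonempty. Their union meets each $J_r$ in a countable set and is contained in no $J_r$. So it is a Luzin set or a Sierpi\'nski set, according to the ideal. For a Bernstein set, take a continuous increasing sequence $\langle\delta_\xi:\xi<\w_1\rangle$ such that every perfect set coded in $\NN_{\delta_\xi}$ meets $\rho^{-1}[\delta_\xi,\delta_{\xi+1})$, and form the union of these preimages over all even $\xi$.
\end{proof}

One case remains between Theorems \ref{sharp} and \ref{mahlo}. We do not know whether the theory in Theorem \ref{mahlo}(ii) is consistent with the existence of a Burstin basis, or even of a Vitali set.

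\end{document}
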